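\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fb}{{1/(1-b)}}
\newcommand{\Tone}{\overline{T}_b}
\newcommand{\Ttwo}{T^*_b}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}.\ }
\newcommand{\halmos}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of the Stability Criterion for the Time at which a L\'evy Process Crosses a Curved Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process and $0\le b<1$. Griffin and Maller proved that the first time at which $X_t$ (or $|X_t|$) exceeds $rt^b$ is asymptotically deterministic in probability, as $r\to0$, exactly when $X_t$ (or $|X_t|$) is asymptotic in probability to a positive function as $t\to0$. We give a short proof of this theorem. One argument covers both exit times, nothing is assumed about the norming functions, and the L\'evy measure is not used. The main step shows that a sequence of L\'evy processes whose passage times over $s^b$ concentrate at $1$ must converge to a pure drift. The proof also works for large times, and it answers a question of Griffin and Maller about the maximum of $X$ along a sequence of times.
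\end{abstract}

\section{Introduction}\label{s1}

The question of when a first passage time obeys a law of large numbers comes from renewal theory. For random walks it was studied by Kesten and Maller \cite{KM} for horizontal boundaries, and by Doney and Maller \cite{DM2000} for two-sided curved boundaries, under regularity assumptions on the norming. For a L\'evy process $X$, Griffin and Maller treated horizontal boundaries with linear norming in \cite{GM1}. In \cite{GM} they went on to the exit times
\[
\Tone(r)=\inf\{t\ge0: X_t>rt^b\},\qquad
\Ttwo(r)=\inf\{t\ge0: |X_t|>rt^b\},
\]
where $r>0$, $0\le b<1$ and $\inf\emptyset=\infty$. Call a family of random variables {\em relatively stable} if its ratio to some positive nonrandom function tends to $1$ in probability. The main theorem of \cite{GM}, Theorem 3.1 there, says that $\Tone(r)$ is relatively stable as $r\to0$ if and only if $X_t$ is so as $t\to0$, and likewise for $\Ttwo(r)$ and $|X_t|$. (We follow the numbering of the arXiv version.) Our purpose is to give a simpler proof of that theorem.

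The only earlier proof we know of is the one in \cite{GM}. Most of its length goes into passing from the exit time to the process, because the norming function $C(r)$ of the exit time is arbitrary. For $\Tone$, five lemmas first show that $C$ can be made continuous and strictly increasing. For $\Ttwo$ there is a separate argument, resting on a subsequential criterion for relative stability. The passage from the process to the exit times uses the analytic description of relative stability in \cite{DM2002} and an estimate adapted from \cite{DG}.

Here we take the steps in the opposite order. We first rescale time by $C(r)$ and space by $rC(r)^b$, which requires nothing of $C$. The rescaled processes are L\'evy processes which cross the fixed curve $s^b$ at a time close to $1$, and this alone forces them to be nearly linear. Their crossing times of the curves $\lambda s^b$, $\lambda\ge1$, can then be read off, and the regular variation of $C$ follows. In the other direction, an elementary bound from independent increments replaces the results of \cite{DM2002} and \cite{DG}.

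Section \ref{s2} contains the little we need about relative stability of $X$. The results are stated in Section \ref{s3} and proved in Section \ref{s4}. Section \ref{s5} carries the proof over to large times.

We end this section with notation and the textbook results to be used. All L\'evy processes are real valued, start at $0$ and have c\`adl\`ag paths. We write $\overline Y_t=\sup_{s\le t}Y_s$ and $Y^*_t=\sup_{s\le t}|Y_s|$. To treat the two exit problems together, fix
\[
\vp(x)=x\quad\text{or}\quad\vp(x)=|x|,\qquad\text{and put}\quad
T(r)=\inf\{t\ge0:\vp(X_t)>rt^b\}.
\]
Thus $T=\Tone$ in the first case and $T=\Ttwo$ in the second. In both, $\vp$ is subadditive. Norming functions need only be defined near the limit point. Apart from the strong Markov property, we use three facts.

\begin{itemize}
\item[(F1)] (Skorohod; \cite[Theorem 15.17]{Kall}.) If $Y^n$ are L\'evy processes and $Y^n_1\topr c$, a constant, then $\sup_{s\le K}|Y^n_s-cs|\topr0$ for each $K<\infty$.

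\item[(F2)] (\cite[Lemma 7.8]{Sato}.) A weak limit of infinitely divisible laws is infinitely divisible.

\item[(F3)] (\cite[Section 1.5]{BGT}.) Let $f$ be positive, measurable and regularly varying at $0$ with index $\alpha>0$, that is, $f(\lambda x)/f(x)\to\lambda^\alpha$ as $x\to0$ for each $\lambda>0$. Then $f(x)\to0$, and $f\sim g$ for some continuous, strictly increasing $g$. The inverse of any such $g$ is regularly varying with index $1/\alpha$. The same holds at $\infty$, with $f(x)\to\infty$.
\end{itemize}

\section{Small Time Relative Stability of $X$}\label{s2}

The material in this section is essentially known; compare \cite{DM2002} and \cite[Section 2]{GM}. We include the short proofs.

\begin{lem}\label{linear}
Let $Y^n$ be L\'evy processes with $\vp(Y^n_{u_n})\topr1$ for some constants $u_n\to1$. Then
\begin{equation}\label{lin}
\sup_{0\le s\le K}|\vp(Y^n_s)-s|\topr0\quad\text{for each }K<\infty.
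\end{equation}
\end{lem}

\pf{Lemma \ref{linear}}
The time change $s\mapsto u_ns$ does not affect \eqref{lin}, so we may take $u_n=1$. Any subsequence has a further subsequence along which $Y^n_1$ converges in distribution to a law carried by $\{-1,1\}$. By (F2) this law is a convolution square. The square of a nondegenerate law has at least three points in its support, so the limit is a constant $c$, and $\vp(c)=1$. Now (F1) gives \eqref{lin} along the further subsequence, which is enough.
\halmos

The next lemma lets us dispense with any measurability assumption on norming functions.

\begin{lem}\label{median}
Let $W_x\in[0,\infty]$, $x>0$, be random variables, nondecreasing in $x$. Let $f$ be a positive function and $\alpha>0$, and suppose $W_{\lambda x}/f(x)\topr\lambda^\alpha$ as $x\to0$, for each $\lambda\ge1$. Then $f$ is asymptotic to a nondecreasing function which is regularly varying with index $\alpha$.
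\end{lem}

\pf{Lemma \ref{median}}
The smallest median $m(x)$ of $W_x$ is nondecreasing in $x$, and $m(\lambda x)/f(x)\to\lambda^\alpha$ for $\lambda\ge1$. Hence $m\sim f$ and $m(\lambda x)/m(x)\to\lambda^\alpha$. Taking reciprocals extends this to $\lambda<1$.
\halmos

\begin{prop}\label{rs}
Suppose $\vp(X_t)/B(t)\topr1$ as $t\to0$, where $B(t)>0$. Then $X^*_t/B(t)\topr1$, and $B$ is asymptotic to a nondecreasing function which is regularly varying with index $1$.
\end{prop}

\pf{Proposition \ref{rs}}
Apply Lemma \ref{linear} to $Y^n_s=X_{st_n}/B(t_n)$, for any $t_n\to0$. Since $|\vp(y)|=|y|$, it gives $X^*_{\lambda t}/B(t)\topr\lambda$ for each $\lambda>0$. Now use Lemma \ref{median}.
\halmos

\section{Relative Stability of $\Tone(r)$ and $\Ttwo(r)$ for Small Times}\label{s3}

Throughout, $0\le b<1$. Parts (a) and (b) of \cite[Theorem 3.1]{GM} are the cases $\vp(x)=x$ and $\vp(x)=|x|$ of the following statement.

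\begin{thm}[Griffin and Maller]\label{main}
(i) Suppose $\vp(X_t)/B(t)\topr1$ as $t\to0$, for a function $B>0$. Then $B$ can be replaced by an asymptotically equivalent function for which $B(t)/t^b$ is continuous and strictly increasing. For any such choice, the inverse $C$ of $B(t)/t^b$ satisfies $T(r)/C(r)\topr1$ as $r\to0$.

\smallskip\noindent
(ii) Suppose $T(r)/C(r)\topr1$ as $r\to0$, for a function $C>0$. Then $C$ can be replaced by an asymptotically equivalent function which is continuous and strictly increasing. For any such choice, $B(t)=t^bC^{-1}(t)$ satisfies $\vp(X_t)/B(t)\topr1$ as $t\to0$.

\smallskip\noindent
In both parts, $C$ is regularly varying at $0$ with index $1/(1-b)$.
\end{thm}

Part (ii) rests on a fact about an arbitrary sequence of L\'evy processes $Y^n$. For $\lambda>0$ set
\begin{equation}\label{tau}
\tau_n(\lambda)=\inf\{s\ge0:\vp(Y^n_s)>\lambda s^b\}.
\end{equation}

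\begin{prop}\label{key}
If $\tau_n(1)\topr1$, then \eqref{lin} holds.
\end{prop}

This proposition also settles the question raised in the remark after Lemma 2.1 of \cite{GM}. The answer, which is not needed for Theorem \ref{main}, is as follows.

\begin{cor}\label{subseq}
Let $t_n>0$ and $B_n>0$. If $\overline X_{t_n}/B_n\topr a\in(0,\infty)$, then $X_{t_n}/B_n\topr a$.
\end{cor}

\noindent{\bf Remarks:}\ (i)\ Several ingredients of our proof come from earlier work. Griffin and Maller \cite{GM} use (F1) to control the path away from time $0$, and the degeneracy of bounded infinitely divisible laws to handle $|X|$. They also bound $X$ from below by stepping back from the exit time to a fixed earlier time, as we do in Proposition \ref{key}. A related argument for horizontal boundaries is in \cite{GM1}, following \cite{KM}. Stringing passages together by the strong Markov property is classical, and appears in \cite[Lemma 4.2]{GM}. Cutting a time interval into independent blocks, as in Lemma \ref{early}, is classical too; compare Pruitt \cite{Pr}. The simplification comes from proving Proposition \ref{key} with only one boundary in view, and deducing the regularity of $C$ from it.

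\smallskip\noindent
(ii)\ The converse of Proposition \ref{key} fails for $b\ge1/2$. If $Y^n_s=s+Z_s/n$ with $Z$ a Brownian motion, then \eqref{lin} holds but $\tau_n(1)=0$ a.s. This is why part (i) of the theorem needs a separate estimate for very early exits.

\smallskip\noindent
(iii)\ For more on relative stability along a sequence of times, see Buchmann, Fan and Maller \cite{BFM}.

\section{Proofs}\label{s4}

We start with the main step.

\pf{Proposition \ref{key}}
Write $\tau_n=\tau_n(1)$. Fix an integer $k\ge1$ and put $h=1/(2k)$. If $Y^n$ rises by at least $3h$ within time $h$ on $k$ successive occasions, then it reaches level $3/2$ by time $1/2$, and so $\tau_n\le1/2$. By the strong Markov property at the successive passage times,
\[
P\big(\overline{Y^n}_h>3h\big)^k\le P(\tau_n\le1/2)\to0.
\]
When $\vp(x)=|x|$ the same bound applies to $-Y^n$. So in both cases
\begin{equation}\label{small}
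P\Big(\sup_{s\le h}\vp(Y^n_s)>3h\Big)\to0.
\end{equation}

Let $u=1-h/2$. By the hypothesis, \eqref{small} and stationarity of increments, the event
\[
\{u<\tau_n<u+h\}\cap\Big\{\sup_{s\le h}\vp(Y^n_{u+s}-Y^n_u)\le3h\Big\}
\]
has probability tending to $1$. On this event $\vp(Y^n_u)\le u^b\le1$, and there is a $v\in(u,u+h)$ with $\vp(Y^n_v)>v^b\ge u$. Hence
\[
1\ \ge\ \vp(Y^n_u)\ \ge\ \vp(Y^n_v)-\vp(Y^n_v-Y^n_u)\ \ge\ u-3h\ \ge\ 1-4h.
\]
We have shown that $P\big(1-2/k\le\vp(Y^n_{1-1/(4k)})\le1\big)\to1$ for each fixed $k$. This remains true for $k=k_n$, if $k_n\to\infty$ slowly enough. Lemma \ref{linear}, with $u_n=1-1/(4k_n)$, now gives \eqref{lin}.
\halmos

Next we observe that \eqref{lin} determines the exit times, provided early exits are unlikely.

\begin{lem}\label{cross}
Let $\lambda>0$. If \eqref{lin} holds and
\begin{equation}\label{noearly}
\lim_{\eta\to0}\limsup_{n\to\infty}P(\tau_n(\lambda)<\eta)=0,
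\end{equation}
then $\tau_n(\lambda)\topr\lambda^\fb$.
\end{lem}

\pf{Lemma \ref{cross}}
Put $s_0=\lambda^\fb$ and take $0<\eta<s_0/2$. The continuous function $s-\lambda s^b$ is strictly negative on $[\eta,s_0-\eta]$ and strictly positive at $s_0+\eta$. So by \eqref{lin}, with probability tending to $1$, either $\tau_n(\lambda)<\eta$ or $|\tau_n(\lambda)-s_0|\le\eta$. Let $\eta\to0$ and use \eqref{noearly}.
\halmos

The last lemma rules out early exits when $X$ is known to be relatively stable. It is needed only for part (i) of the theorem.

\begin{lem}\label{early}
Suppose $\vp(X_t)/B(t)\topr1$ as $t\to0$, where $B(t)>0$. Then
\[
\lim_{\eta\to0}\limsup_{t\to0}P\big(T(B(t)/t^b)<\eta t\big)=0.
\]
\end{lem}

\pf{Lemma \ref{early}}
Since $b<1$, we can choose $q>2$ and $\rho$ with $2/q<\rho<q^{-b}$. By Proposition \ref{rs} there is a $t_0>0$ such that, for $0<u\le t_0$,
\begin{equation}\label{two}
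P(X^*_u\le2B(u))\ge e^{-1}\quad\text{and}\quad B(2u/q)\le\rho B(u).
\end{equation}
Cut $[0,u]$ into $m$ equal blocks. If $X^*_u\le2B(u)$, then throughout each block $X$ stays within $4B(u)$ of its value at the start of that block. Writing $p=P(X^*_{u/m}>4B(u))$, we get $e^{-1}\le(1-p)^m\le e^{-mp}$ by independence, so $p\le1/m$.

For $t\le t_0$ and $k\ge1$, apply this with $u=(2/q)^kt$ and $m=2^k$. Since $B(u)\le\rho^kB(t)$ by \eqref{two},
\begin{equation}\label{block}
P\big(X^*_{q^{-k}t}>4\rho^kB(t)\big)\le2^{-k}.
\end{equation}
On the interval $I_k=(q^{-k-1}t,q^{-k}t]$, the boundary $s\mapsto(s/t)^bB(t)$ is at least $q^{-(k+1)b}B(t)$. As $\rho<q^{-b}$, this exceeds $4\rho^kB(t)$ for all $k\ge k_0$, where $k_0$ does not depend on $t$. For such $k$, \eqref{block} shows that a crossing in $I_k$ has probability at most $2^{-k}$. Summing over $k\ge N$ gives
\[
P\big(T(B(t)/t^b)<q^{-N}t\big)\le2^{1-N}\quad\text{for all }N\ge k_0\text{ and }t\le t_0,
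\]
which proves the lemma.
\halmos

\pf{Theorem \ref{main}}
In each part we take an arbitrary sequence $r_n\to0$ and set
\begin{equation}\label{scale}
t_n=C(r_n),\qquad Y^n_s=\frac{X_{st_n}}{r_nt_n^b},\qquad\text{so that}\quad
\tau_n(\lambda)=\frac{T(\lambda r_n)}{C(r_n)}.
\end{equation}

(i)\ By Proposition \ref{rs}, $B(t)/t^b$ is asymptotic to a measurable function which is regularly varying with index $1-b>0$. By (F3) it can be taken continuous and strictly increasing, and its inverse $C$ is then regularly varying at $0$ with index $1/(1-b)$. In \eqref{scale} we have $t_n\to0$ and $r_nt_n^b=B(t_n)$, so $\vp(Y^n_1)\topr1$. Lemma \ref{linear} gives \eqref{lin}, and Lemma \ref{early} gives \eqref{noearly} for $\lambda=1$. By Lemma \ref{cross}, $T(r_n)/C(r_n)\topr1$.

(ii)\ Now $\tau_n(1)\topr1$ by assumption, so \eqref{lin} holds by Proposition \ref{key}. For $\lambda\ge1$ we have $\tau_n(\lambda)\ge\tau_n(1)$, so \eqref{noearly} holds as well. Since $r_n$ was arbitrary, \eqref{lin} at $s=1$ and Lemma \ref{cross} show that, as $r\to0$,
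\begin{equation}\label{both}
\frac{\vp(X_{C(r)})}{rC(r)^b}\topr1,\qquad\text{and}\qquad
\frac{T(\lambda r)}{C(r)}\topr\lambda^\fb\quad\text{for each }\lambda\ge1.
\end{equation}
By the second relation and Lemma \ref{median}, $C$ is asymptotic to a nondecreasing function which is regularly varying with index $1/(1-b)$. By (F3), $C(r)\to0$, and $C$ can be taken continuous and strictly increasing. Any such choice still satisfies the hypothesis of (ii), and therefore also \eqref{both}. Putting $r=C^{-1}(t)$ in the first relation gives $\vp(X_t)/(t^bC^{-1}(t))\topr1$ as $t\to0$.
\halmos

\pf{Corollary \ref{subseq}}
Let $Y^n_s=X_{st_n}/(aB_n)$, so that $\overline{Y^n}_1\topr1$. Fix an integer $k\ge2$, put $\ve=1/(4k)$, and let $\sigma_n=\inf\{s\ge0:Y^n_s>1-\ve\}$. Then $P(\sigma_n\le1)\to1$. Cutting $[0,1]$ into $k$ equal blocks shows that
\[
kP\big(\overline{Y^n}_{1/k}>2\ve\big)\ge P\big(\overline{Y^n}_1>1/2\big)\to1,
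\]
while the strong Markov property at $\sigma_n$ gives
\[
P(\sigma_n\le1-1/k)\,P\big(\overline{Y^n}_{1/k}>2\ve\big)\le P\big(\overline{Y^n}_1>1+\ve\big)\to0.
\]
Hence $P(1-1/k<\sigma_n\le1)\to1$ for each fixed $k$, and so also for $k=k_n\to\infty$ slowly enough. Proposition \ref{key}, with $b=0$ and $\vp(x)=x$, then applies to the processes $Y^n/(1-1/(4k_n))$ and gives $Y^n_1\topr1$.
\halmos

\section{Relative Stability of $\Tone(r)$ and $\Ttwo(r)$ for Large Times}\label{s5}

For large times, Griffin and Maller disregard crossings before time $1$. Accordingly, in this section
\begin{equation}\label{large}
T(r)=\inf\{t\ge1:\vp(X_t)>rt^b\}.
\end{equation}
The following is stated without proof as Theorem 5.1 of \cite{GM}.

\begin{thm}\label{mainlarge}
With $T$ given by \eqref{large}, Theorem \ref{main} holds for $t\to\infty$ and $r\to\infty$, and $C$ is regularly varying at $\infty$ with index $1/(1-b)$.
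\end{thm}

\pf{Theorem \ref{mainlarge}}
On the event $\{X^*_1\le r\}$, whose probability tends to $1$, $T(r)$ coincides with
\[
T'(r)=\inf\{t\ge0:\vp(X_t)>r(t\vee1)^b\},
\]
so we may work with $T'$. Lemma \ref{median} and Proposition \ref{rs} hold at $\infty$ with the same proofs. We have $C(r)\to\infty$: in part (i) by (F3), and in part (ii) because $T'(r)\to\infty$ a.s.

For $r_n\to\infty$, \eqref{scale} holds for $T'$ once $s^b$ in \eqref{tau} is replaced by $g_n(s)=(s\vee t_n^{-1})^b$. This change is harmless. The proof of Proposition \ref{key} needs only that $g_n\le1$ on $[0,1]$ and that $g_n(s)\ge s\wedge1$ for all $s$. The proof of Lemma \ref{cross} needs only that $g_n(s)=s^b$ on $[\eta,\infty)$. All of these hold for large $n$.

In the proof of Lemma \ref{early}, choose $t_0$ so that \eqref{two} holds for $u\ge t_0$. If $q^{-k}t\ge t_0$, then $(2/q)^jt\ge t_0$ for $0\le j\le k$, so \eqref{block} and the resulting bound for $I_k$ remain valid. The other intervals $I_k$ lie in $(0,t_0)$. A crossing there has probability at most $P(X^*_{t_0}>B(t)/t^b)$, which tends to $0$ as $t\to\infty$. Thus Lemma \ref{early} holds for $T'$ as $t\to\infty$, and the proof of Theorem \ref{main} applies as written.
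\halmos

\end{document}
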